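\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[total={17cm,22cm},top=2.5cm, left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\espan}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of the extraction of critical points]{A short proof of the extraction of critical points of smooth functions on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garc\'ia-Bravo proved that a $C^1$ mapping from $c_0$ or $\ell_p$, $1<p<\infty$, into $\R^d$ can be freed of all its critical points by an arbitrarily small modification inside any neighbourhood of its critical set, and that on $c_0$ the derivative of the modification can be taken small too. We give a short elementary proof which treats all these spaces at once and controls the derivative in each of them. It uses neither partitions of unity nor deleting diffeomorphisms. The main tool is an explicit $C^1$ mapping, close to the identity, whose image lies in a $\sigma$-compact set and whose derivative has dense range at every point.
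\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to give a simple proof of the following theorem of Garc\'ia-Bravo \cite[Theorem 1.1]{GB}. For a $C^1$ mapping $f$ with values in $\R^d$, we write $C_f$ for its critical set, which consists of the points $x$ such that $Df(x)$ is not onto.

\begin{thm}\label{thm:classical}
Suppose that $E=c_0$ or $E=\ell_p$, $1<p<\infty$. Given a $C^1$ mapping $f:E\to\R^d$, an open set $U\supset C_f$ and a continuous function $\varepsilon:E\to(0,\infty)$, one can find a $C^1$ mapping $\varphi:E\to\R^d$ with the following properties:
\begin{enumerate}
\item $\|\varphi(x)-f(x)\|\le\varepsilon(x)$ for all $x\in E$;
\item $\varphi=f$ on $E\setminus U$;
\item $C_\varphi=\emptyset$;
\item if $E=c_0$, then $\|D\varphi(x)-Df(x)\|\le\varepsilon(x)$ for all $x\in E$.
\end{enumerate}
\end{thm}

In \cite{GB} this is deduced from two separate results on spaces with an unconditional basis and a $C^1$ norm. In the first one the norm depends locally on finitely many coordinates. In the second one the norm is strictly convex, the basis is $1$-suppression unconditional, and the derivative is not approximated. Our argument needs none of these additional hypotheses, so the next statement contains both results, and with them Theorem \ref{thm:classical} (see Remark \ref{rem:spaces}).

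\begin{thm}\label{thm:general}
Let $E$ be an infinite-dimensional Banach space with an unconditional basis and an equivalent $C^1$ norm. Given a $C^1$ mapping $f:E\to\R^d$, an open set $U\supset C_f$ and a continuous function $\varepsilon:E\to(0,\infty)$, one can find a $C^1$ mapping $\varphi:E\to\R^d$ such that:
\begin{enumerate}
\item $\|\varphi(x)-f(x)\|\le\varepsilon(x)$ and $\|D\varphi(x)-Df(x)\|\le\varepsilon(x)$ for all $x\in E$;
\item $\varphi=f$ on $E\setminus U$;
\item $C_\varphi=\emptyset$.
\end{enumerate}
\end{thm}

Results of this kind serve as substitutes for the Morse--Sard theorem \cite{Morse,Sard}, which fails on $\ell_2$ even for $C^\infty$ real functions, by an example of Kupka \cite{Kupka}. Eells and McAlpin \cite{EM} showed that continuous real functions on $\ell_2$ are nevertheless uniform limits of smooth functions whose critical values form a null set. Azagra and Cepedello Boiso \cite{AC} then found approximations with no critical points at all, for mappings from $\ell_2$ into $\R^d$. For real functions, the same was done by H\'ajek and Johanis \cite{HJ03} on separable spaces which contain $c_0$ and have a smooth bump, and by Azagra and Jim\'enez-Sevilla \cite{AJ} on all infinite-dimensional spaces with separable dual. Azagra, Dobrowolski and Garc\'ia-Bravo \cite{ADG} treated mappings from $c_0$, $\ell_p$ and $L^p$ into quotients of these spaces.

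The simultaneous approximation of a mapping and its derivative within an error $\varepsilon(x)$, known as $C^1$-fine approximation, was studied by Moulis \cite{Moulis} and later in \cite{AFGJL,HJ10}. Recently Wang \cite{Wang} has obtained real-analytic versions, among whose applications is approximation with surjective derivatives.

\medskip

The proof in \cite{GB} joins these two lines of work. Local approximations of $f$ are glued with a partition of unity, and the critical set of the resulting mapping is analysed, in a different way for each class of spaces. On $\ell_p$ this set is then removed by composing with a diffeomorphism onto its complement, which is supplied by the extraction theory of \cite[Section 2]{ADG}.

Our starting point is that a diffeomorphism is much more than is needed. Since $\R^d$ is finite-dimensional, $F\circ h$ has no critical points provided that $h$ avoids $C_F$ and every $Dh(x)$ has \emph{dense range}. Such an $h$ can take all its values in a fixed $\sigma$-compact set $\Sigma$, and it is easy to push the critical points off a $\sigma$-compact set. Accordingly, the proof has two steps.
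\begin{itemize}
\item {\bf Step 1}: By Baire's theorem, adding to $f$ a small scalar function times a suitable linear operator yields a mapping $F$ with no critical points in $U\cap\Sigma$ (Lemma \ref{lem:baire}).
\item {\bf Step 2}: By multiplying the far coordinates $x_n$ of each point by $2^{-n}$, we obtain a mapping $h:U\to U\cap\Sigma$ such that every $Dh(x)$ has dense range and $F\circ h$ is $C^1$-close to $F$ (Proposition \ref{prop:h}). We then let $\varphi=F\circ h$ on $U$ and $\varphi=f$ elsewhere.
\end{itemize}

Several ingredients come from earlier work. The mapping of Lemma \ref{lem:H} is a modification of the smooth truncation used in \cite{Moulis,AFGJL} and \cite[Lemma 3.3]{GB}, and we bound its derivative as is done there. That truncation erases the far coordinates, so its derivative has finite rank. The change made here is to damp them instead, in such a way that the derivative is triangular with positive diagonal. Step 1 is close in spirit to the category arguments of \cite{HJ03} and to the choice of linear terms in \cite[Section 3.1]{GB}. Composing with a mapping that misses the critical set is the strategy of \cite{AC,ADG,GB}, and a scalar fixed point equation similar to \eqref{eq:scale} is used to invert deleting diffeomorphisms of Bessaga's type \cite{Bessaga}. No result from these papers is used in the proof of Theorem \ref{thm:general}.

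\medskip

We close this section with the notation. From now on $E$ is a real Banach space as in Theorem \ref{thm:general}. The conclusions are unaffected by renorming, so we assume that $\|\cdot\|$ is $C^1$ away from the origin; then $\|\cdot\|^2$ is $C^1$ on $E$. We fix a normalized unconditional basis $\{e_n\}_{n\ge1}$, and write $x=\sum_n x_ne_n$ and $Q_nx=\sum_{k\ge n}x_ke_k$. Unconditionality provides a constant $K\ge1$ such that
\begin{equation}\label{eq:unc}
\Big\|\sum_n a_nx_ne_n\Big\|\le K\sup_n|a_n|\,\|x\|
\end{equation}
for all $x\in E$ and all bounded sequences $(a_n)$. In particular $\|Q_n\|\le K$ and $|x_n|\le K\|x\|$. Moreover the basis is shrinking, that is,
\begin{equation}\label{eq:shr}
\lim_{n\to\infty}\|LQ_n\|=0\quad\text{for every bounded linear operator } L:E\to\R^d.
\end{equation}
For the usual bases of $c_0$ and $\ell_p$ this is evident. In general it follows from two textbook facts: a separable space has an equivalent $C^1$ norm if and only if its dual is separable \cite[Theorem II.3.1]{DGZ}, and an unconditional basis of a space not containing $\ell_1$ is shrinking \cite[Theorem 1.c.9]{LT}. Finally, we put
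$$
\Sigma=\bigcup_{k\ge1}\{y\in E:\ |y_n|\le k2^{-n}\text{ for all }n\}.
$$
Each set in this union is compact, so $\Sigma$ is $\sigma$-compact.

\section{Compressing an open set into $\Sigma$}

We first compress the whole space at a constant scale $s>0$.

\begin{lem}\label{lem:H}
There are a constant $M\ge1$ and a $C^1$ mapping $H:E\times(0,\infty)\to E$, with values in $\Sigma$, such that for all $(x,s)$:
\begin{enumerate}
\item $\|H(x,s)-x\|\le Ms$, and the $n$-th coordinate of $H(x,s)$ is $x_n$ whenever $n<1/s$;
\item $\|D_xH(x,s)\|\le M$ and $\|\partial_sH(x,s)\|\le M$;
\item $D_xH(x,s):E\to E$ has dense range.
\end{enumerate}
\end{lem}

\begin{proof}
Take a $C^1$ function $\xi:\R\to[0,1]$ with $\xi=0$ on $(-\infty,1/2]$, $\xi=1$ on $[1,\infty)$ and $0\le\xi'\le3$. Define
$$
\rho_n(x)=\big(n^{-2}+x_n^2+\|Q_{n+1}x\|^2\big)^{1/2},\qquad
\lambda_n(x,s)=2^{-n}+(1-2^{-n})\,\xi\Big(\frac{\rho_n(x)}{s}\Big),
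$$
$$
H(x,s)=\sum_{n}\lambda_n(x,s)\,x_ne_n .
$$
The functions $\rho_n$ are $C^1$ and $2K$-Lipschitz, and they tend to $0$ pointwise. Hence every point of $E\times(0,\infty)$ has a neighbourhood on which $\lambda_n\equiv2^{-n}$ for all large $n$. It follows that $H$ takes values in $\Sigma$, and that locally it differs from the bounded operator $x\mapsto\sum_n2^{-n}x_ne_n$ by a finite sum of $C^1$ mappings. So $H$ is $C^1$, and
\begin{equation}\label{eq:DH}
DH(x,s)(v,t)=\sum_n\lambda_n(x,s)\,v_ne_n+\sum_n D\lambda_n(x,s)(v,t)\,x_ne_n .
\end{equation}

Fix $(x,s)$, and let $m$ be the first index with $\rho_m(x)\le s$. Then $m\ge1/s$ and $\|Q_mx\|\le|x_m|+\|Q_{m+1}x\|\le2s$, while $\lambda_n(x,s)=1$ and $D\lambda_n(x,s)=0$ for $n<m$. Thus the first $m-1$ coordinates of $x$ are unchanged, and \eqref{eq:unc}, applied to $Q_mx$, gives $\|H(x,s)-x\|\le2Ks$. Since $\xi'(\rho_n(x)/s)$ vanishes unless $\rho_n(x)/s\le1$, we have
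$$
|D\lambda_n(x,s)(v,t)|\le\frac3s\,\big(2K\|v\|+|t|\big)\quad\text{for all }n.
$$
Applying \eqref{eq:unc} to $v$ and to $Q_mx$ in \eqref{eq:DH}, we get
$$
\|DH(x,s)(v,t)\|\le K\|v\|+6K\big(2K\|v\|+|t|\big).
$$
This proves (1) and (2) with $M=13K^2$.

For (3), observe that the $n$-th coordinate $\lambda_n(x,s)x_n$ of $H$ does not depend on $x_1,\dots,x_{n-1}$, and that its derivative with respect to $x_n$ is
$$
\lambda_n(x,s)+(1-2^{-n})\,\xi'\Big(\frac{\rho_n(x)}{s}\Big)\frac{x_n^2}{s\rho_n(x)}\ \ge\ 2^{-n}>0.
$$
So, for every $k$, the vector $D_xH(x,s)e_k$ lies in $\espan\{e_1,\dots,e_k\}$ and has a nonzero $k$-th coordinate. By induction, the range of $D_xH(x,s)$ contains every $e_k$.
\end{proof}

In order to let the scale vary from point to point we need the following standard fact.

\begin{lem}\label{lem:delta}
Let $U\subset E$ be open, and let $\eta:U\to(0,\infty)$ be locally bounded away from zero. Then there is a $C^1$ function $\delta:E\to[0,\infty)$ such that $\{\delta>0\}=U$, $D\delta=0$ outside $U$, and $\delta+\|D\delta\|\le\eta$ on $U$.
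\end{lem}

\begin{proof}
By separability, $U$ is a countable union of open balls $B_j=B(z_j,r_j)$, $j\ge1$, such that $\eta\ge c_j$ on $B_j$ for some $c_j\in(0,1]$. The function $x\mapsto(\max\{0,r_j^2-\|x-z_j\|^2\})^2$ is $C^1$ and positive on $B_j$. Both it and its derivative are bounded, and vanish outside $B_j$. Let $b_j$ be a positive multiple of it with $b_j+\|Db_j\|\le2^{-j}c_j$, and take $\delta=\sum_jb_j$.
\end{proof}

We will evaluate the scale at $h(x)$ rather than at $x$. This is what keeps the range of the derivative dense.

\begin{proposition}\label{prop:h}
Let $U\subset E$ be open, $F:U\to\R^d$ of class $C^1$ and $\varepsilon:U\to(0,\infty)$ continuous. Then there is a $C^1$ mapping $h:U\to E$, with values in $U\cap\Sigma$, such that for every $x\in U$:
\begin{enumerate}
\item $Dh(x)$ has dense range;
\item $\|F(h(x))-F(x)\|\le\varepsilon(x)$ and $\|D(F\circ h)(x)-DF(x)\|\le\varepsilon(x)$.
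\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ and $M$ be as in Lemma \ref{lem:H}. Call $r\in(0,1/M]$ \emph{admissible} at $x\in U$ if
$$
\|F(y)-F(x)\|\le\varepsilon(x),\qquad
\|DF(y)-DF(x)\|\le\frac{\varepsilon(x)}{5M},\qquad
\|DF(x)Q_n\|\le\frac{\varepsilon(x)}{5M}
$$
for all $y\in U$ with $\|y-x\|\le Mr$ and all $n\ge1/r$. Any smaller positive number is then admissible as well. Each $z\in U$ has a neighbourhood on which one and the same $r$ is admissible; this follows from the continuity of $F$, $DF$ and $\varepsilon$, from \eqref{eq:shr}, and from the inequality
$$
\|DF(x)Q_n\|\le K\|DF(x)-DF(z)\|+\|DF(z)Q_n\|.
$$
So we may apply Lemma \ref{lem:delta} to $\eta(x)=\frac13\sup\{r: r\text{ is admissible at }x\}$. For the resulting function $\delta$, the number $2\delta(x)$ is admissible at each $x\in U$, and $\|D\delta\|\le1/(2M)$ on $E$.

For $x\in U$, the function $s\mapsto s-\delta(H(x,s))$ has derivative at least $1/2$ on $(0,\infty)$, and tends to $-\delta(x)<0$ as $s\to0$. Therefore the equation
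\begin{equation}\label{eq:scale}
s=\delta(H(x,s))
\end{equation}
has a unique solution $s(x)>0$. It satisfies $s(x)\le2\delta(x)$, so it is admissible at $x$, and it is a $C^1$ function of $x$ by the implicit function theorem. Define
$$
h(x)=H(x,s(x)).
$$
Then $h(x)\in\Sigma$, and $h(x)\in U$ because $\delta(h(x))=s(x)>0$. Differentiating the identity $h(x)=H\big(x,\delta(h(x))\big)$ gives
$$
(I-R)\,Dh(x)=D_xH(x,s(x)),\qquad\text{where}\quad Rv=D\delta(h(x))(v)\,\partial_sH(x,s(x)).
$$
As $\|R\|\le1/2$, the operator $I-R$ has an inverse of norm at most $2$. Hence $Dh(x)$ has dense range, which is (1), and $\|Dh(x)\|\le2M$.

Since $\|h(x)-x\|\le Ms(x)$, the first inequality in (2) holds by admissibility. For the second, let $N$ be the least integer with $N\ge1/s(x)$. By Lemma \ref{lem:H}(1) and the continuity of $s$, the mapping $h$ preserves the first $N-1$ coordinates of all points near $x$. Thus $Dh(x)-I=Q_N(Dh(x)-I)$, and
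$$
D(F\circ h)(x)-DF(x)=\big[DF(h(x))-DF(x)\big]Dh(x)+DF(x)Q_N\big[Dh(x)-I\big].
$$
By admissibility again, the right-hand side has norm at most $\frac{\varepsilon(x)}{5M}\big(2M+(2M+1)\big)\le\varepsilon(x)$.
\end{proof}

\section{$C^1$-fine approximation without critical points}

The aim of this section is the following result.

\begin{thm}\label{thm:fine}
Let $U\subset E$ be open, $f:U\to\R^d$ of class $C^1$ and $\varepsilon:U\to(0,\infty)$ continuous. Then there is a $C^1$ mapping $g:U\to\R^d$ with $C_g=\emptyset$ such that $\|g-f\|\le\varepsilon$ and $\|Dg-Df\|\le\varepsilon$ on $U$.
\end{thm}

We begin by removing the critical points that lie in $\Sigma$.

\begin{lem}\label{lem:baire}
For $U$, $f$ and $\varepsilon$ as in Theorem \ref{thm:fine}, there is a $C^1$ mapping $F:U\to\R^d$ with $C_F\cap\Sigma=\emptyset$ such that $\|F-f\|\le\varepsilon$ and $\|DF-Df\|\le\varepsilon$ on $U$.
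\end{lem}

\begin{proof}
Let $\delta$ be given by Lemma \ref{lem:delta} for $\eta(y)=\varepsilon(y)/(1+\|y\|)$, and write $f=(f^1,\dots,f^d)$. Since $U$ is a countable union of closed sets, $U\cap\Sigma$ is $\sigma$-compact, and hence so is
$$
S=\{D\delta(y),Df^1(y),\dots,Df^d(y):\ y\in U\cap\Sigma\}\subset E^*.
$$
The linear span of a $\sigma$-compact set is $\sigma$-compact, so by Baire's theorem it cannot be the whole infinite-dimensional space $E^*$. We can therefore choose successively
$$
T^i\in E^*\setminus\espan\big(S\cup\{T^1,\dots,T^{i-1}\}\big),\qquad i=1,\dots,d.
$$
After scaling, $T=(T^1,\dots,T^d):E\to\R^d$ has norm at most $1$. Put
$$
F(y)=f(y)+\delta(y)\,Ty .
$$
Then $\|F(y)-f(y)\|\le\delta(y)\|y\|\le\varepsilon(y)$ and $\|DF(y)-Df(y)\|\le\delta(y)+\|D\delta(y)\|\,\|y\|\le\varepsilon(y)$. If $y\in U\cap\Sigma$, then
$$
DF^i(y)=\delta(y)\,T^i+\big[Df^i(y)+T^i(y)\,D\delta(y)\big],
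$$
where $\delta(y)>0$ and the bracket belongs to $\espan S$. The $T^i$ are linearly independent modulo $\espan S$, so $DF^1(y),\dots,DF^d(y)$ are linearly independent. This means that $DF(y)$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fine}]
Take $F$ from Lemma \ref{lem:baire} and then $h$ from Proposition \ref{prop:h}, both with $\varepsilon/2$ in place of $\varepsilon$. The mapping $g=F\circ h$ satisfies the two estimates. For each $x\in U$, the operator $DF(h(x))$ is onto because $h(x)\in U\cap\Sigma$, and $Dh(x)$ has dense range. So the range of $Dg(x)=DF(h(x))Dh(x)$ is a dense linear subspace of $\R^d$, that is, all of $\R^d$.
\end{proof}

\section{Main result}

It only remains to extend the approximation across the boundary of $U$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\tau(x)=\min\{1,\dist(x,E\setminus U)\}$, with $\tau\equiv1$ if $U=E$. Apply Theorem \ref{thm:fine} to $f|_U$ with the error function $\min\{\varepsilon,\tau^2\}$, and set $\varphi=g$ on $U$ and $\varphi=f$ on $E\setminus U$.

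Let $z\in E\setminus U$. For all $x\in E$ we have $\|(\varphi-f)(x)\|\le\|x-z\|^2$, so $\varphi-f$ is differentiable at $z$ with derivative $0$. Thus $\varphi-f$ is differentiable everywhere, and $\|D(\varphi-f)(x)\|\le\|x-z\|^2$ for all $x\in E$, which shows that its derivative is continuous at $z$. Hence $\varphi$ is $C^1$ on $E$, with $D\varphi=Df$ outside $U$. Properties (1) and (2) are now clear, and (3) holds because $C_g=\emptyset$ and $C_f\subset U$.
\end{proof}

As a consequence, the corollary on the failure of Rolle's theorem obtained in \cite[Section 4]{GB} for spaces such as $c_0$ is valid in our whole class. See \cite{AC,AJ} for related results.

\begin{corollary}
For every open set $U\subset E$ there is a $C^1$ function $\lambda:E\to[0,\infty)$ such that $\{\lambda>0\}=U$ and $D\lambda(x)\neq0$ for all $x\in U$.
\end{corollary}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:delta} with $\eta\equiv1$. Apply Theorem \ref{thm:fine} to $\delta|_U$ with the error function $\min\{\delta/2,\tau^2\}$, and extend the result by zero. The extension is $C^1$ by the preceding argument.
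\end{proof}

\begin{rem}
It is noted in \cite{GB} that $\varphi$ can be made as smooth inside $U$ as the space allows. This refinement can be recovered as follows. If a separable Banach space has a Lipschitz $C^k$ bump function, $k\in\N\cup\{\infty\}$, then every $C^1$ mapping from one of its open subsets into $\R^d$ admits $C^1$-fine approximation by $C^k$ mappings \cite{HJ10}. The distance from $Dg(x)$ to the closed set of non-surjective operators is a positive continuous function of $x\in U$. So, if $E$ has such a bump, a close enough $C^k$ approximation of the mapping $g$ of Theorem \ref{thm:fine} still has no critical points, and it can replace $g$ in the proof of Theorem \ref{thm:general}.
\end{rem}

\begin{rem}\label{rem:spaces}
The usual bases of $c_0$ and $\ell_p$, $1<p<\infty$, are unconditional. These spaces have separable duals, and hence equivalent $C^1$ norms; on $\ell_p$ the usual norm will do. Theorem \ref{thm:classical} is therefore a special case of Theorem \ref{thm:general}, and its assertion (4) is true for $\ell_p$ as well. The hypotheses of \cite[Theorems 1.2 and 1.3]{GB} also include an unconditional basis and an equivalent $C^1$ norm, so both of those theorems follow too.
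\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} D. Azagra and M. Cepedello Boiso, \emph{Uniform approximation of continuous mappings by smooth mappings with no critical points on Hilbert manifolds}, Duke Math. J. 124 (2004), 47--66.

\bibitem{ADG} D. Azagra, T. Dobrowolski and M. Garc\'ia-Bravo, \emph{Smooth approximations without critical points of continuous mappings between Banach spaces, and diffeomorphic extractions of sets}, Adv. Math. 354 (2019), 106756.

\bibitem{AFGJL} D. Azagra, R. Fry, J. G\'omez Gil, J. A. Jaramillo and M. Lovo, \emph{$C^1$-fine approximation of functions on Banach spaces with unconditional basis}, Q. J. Math. 56 (2005), 13--20.

\bibitem{AJ} D. Azagra and M. Jim\'enez-Sevilla, \emph{Approximation by smooth functions with no critical points on separable Banach spaces}, J. Funct. Anal. 242 (2007), 1--36.

\bibitem{Bessaga} C. Bessaga, \emph{Every infinite-dimensional Hilbert space is diffeomorphic with its unit sphere}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 14 (1966), 27--31.

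\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and renormings in Banach spaces}, Pitman Monographs and Surveys in Pure and Applied Mathematics 64, Longman, Harlow, 1993.

\bibitem{EM} J. Eells and J. McAlpin, \emph{An approximate Morse--Sard theorem}, J. Math. Mech. 17 (1968), 1055--1064.

\bibitem{GB} M. Garc\'ia-Bravo, \emph{Extraction of critical points of smooth functions on Banach spaces}, J. Math. Anal. Appl. 482 (2020), 123535; arXiv:1905.04087.

\bibitem{HJ03} P. H\'ajek and M. Johanis, \emph{Smooth approximations without critical points}, Cent. Eur. J. Math. 1 (2003), 284--291.

\bibitem{HJ10} P. H\'ajek and M. Johanis, \emph{Smooth approximations}, J. Funct. Anal. 259 (2010), 561--582.

\bibitem{Kupka} I. Kupka, \emph{Counterexample to the Morse--Sard theorem in the case of infinite-dimensional manifolds}, Proc. Amer. Math. Soc. 16 (1965), 954--957.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I. Sequence spaces}, Springer, Berlin, 1977.

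\bibitem{Morse} A. P. Morse, \emph{The behavior of a function on its critical set}, Ann. of Math. 40 (1939), 62--70.

\bibitem{Moulis} N. Moulis, \emph{Approximation de fonctions diff\'erentiables sur certains espaces de Banach}, Ann. Inst. Fourier (Grenoble) 21 (1971), 293--345.

\bibitem{Sard} A. Sard, \emph{The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc. 48 (1942), 883--890.

\bibitem{Wang} Z. Wang, \emph{Whitney-type real-analytic approximation on Banach spaces I: the $C^0$ and $C^1$ cases}, preprint (2026), arXiv:2611.12181.

\end{thebibliography}

\end{document}
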